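% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=1200
\NoRunningHeads

\define\C{{\bold C}}
\define\R{{\bold R}}

\topmatter

\title
On the reverse isoperimetric inequality
\endtitle

\abstract
We prove Duval's semi-local form of the reverse isoperimetric inequality of
Groman and Solomon by a single integration by parts.
\endabstract

\keywords $J$-holomorphic curves, reverse isoperimetric inequality, Green's formula
\endkeywords
\subjclass 32Q65 \endsubjclass

\endtopmatter

\document

\subhead 1. Introduction \endsubhead

\medskip

Consider a compact almost complex manifold $(X,J)$ of real dimension $2n$, a
hermitian metric on it, and a compact totally real submanifold $S$ of dimension
$n$. The area of a compact $J$-holomorphic curve $C$ with boundary in $S$
controls the length of its boundary:
$$\text{length}(\partial C)\leq A\ \text{area}(C),$$
with $A$ independent of $C$. Y. Groman and J. P. Solomon [5] discovered this
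reverse isoperimetric inequality, for $S$ Lagrangian and with a constant
depending on the genus. J. Duval [4] removed the genus and showed that only the
area close to $S$ is needed. Writing $U_r$ for the set of points at distance
less than $r$ from $S$, his result is the following.

\proclaim{Theorem} There is a constant $A>0$ such that
$$\text{\rm length}(\partial C)\leq \frac Ar\ \text{\rm area}(C\cap U_r)$$
for all $0<r\leq 1$ and all compact $J$-holomorphic curves
$(C,\partial C)\subset (X,S)$.
\endproclaim

The proof in [4], the simplest we know of, has three steps. One constructs a
strictly $J$-plurisubharmonic function, comparable to the squared distance to
$S$, whose square root is also $J$-plurisubharmonic. One deduces a monotonicity
formula in the manner of Lelong. One then compares the limit at $r=0$ with the
length by the coarea formula. The later versions in [1], [7] and [3] build on
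this method. The proof below needs none of the three steps. (It does not recover
the monotonicity formula itself.)

We start instead from a classical fact: if a function $u$ vanishes on the
boundary, the $L^1$ norm of its normal derivative is at most that of $\Delta u$.
See H. Brezis and A. C. Ponce [2] for much more general statements on Euclidean
domains. We prove it in a few lines by testing against a smoothed sign function,
a device familiar from Kato's inequality [6]. Our contribution is only to notice
that the theorem follows from it.

To see why, look at $\R^n=(y=0)$ in $\C^n$. Along the boundary of a holomorphic
curve, the Cauchy-Riemann equations turn the tangential derivatives of the
$x_j$, which measure length, into the normal derivatives of the $y_j$. Now cut
off $y_j$ at distance $r$ from $\R^n$. We get a function which still vanishes on
the boundary of the curve and has second derivatives $O(1/r)$, so its Laplacian
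on the curve has mass $O(1/r)\,\text{area}(C\cap U_r)$. Only the size of this
Laplacian matters, not its sign. Hence the argument works as it stands for any
$J$, in any chart which flattens $S$.

\medskip

\subhead 2. Proof of the theorem \endsubhead

\medskip

As in [4], the data are smooth, and the curve $C$ is given by a smooth map $f$
from a compact Riemann surface with boundary $(\Sigma,i)$ to $X$, satisfying
$df\circ i=J\circ df$ and $f(\partial\Sigma)\subset S$. Fix any conformal metric
on $\Sigma$. Gradients, Laplacians and integrals refer to it. Let $\nu$ be the
outward unit normal along $\partial\Sigma$, so that $i\nu$ is a unit tangent.
Length and area are those of the parametrized curve:
$$\text{length}(\partial C)=\int_{\partial\Sigma}|df(i\nu)|,\qquad
\text{area}(C\cap U_r)=\int_{f^{-1}(U_r)}|df(e)|^2,$$
where $e$ is any unit tangent vector to $\Sigma$ at the point considered.

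\proclaim{Lemma} If $u:\Sigma\to\R$ is smooth and vanishes on $\partial\Sigma$,
then
$$\int_{\partial\Sigma}|\partial_\nu u|\leq\int_\Sigma|\Delta u|.$$
\endproclaim

We first deduce the theorem. Cover $S$ by finitely many compact sets
$K\subset S$, each contained in a chart of $X$ onto $\R^n\times\R^n$, with
coordinates $(x,y)$, in which $S=(y=0)$. It is enough to bound the length of the
part of $\partial C$ lying in one such $K$. The constants $A_1$ and $A_2$ below
depend neither on $r$ nor on the curve.

Choose smooth compactly supported maps $\theta:\R^n\to\R$, with $\theta(x)=1$ on
$K$, and $\psi:\R^n\to\R^n$, with $\psi(y)=y$ near $0$. For $0<r\leq1$ and
$1\leq j\leq n$ put
$$g_j(x,y)=r\,\theta(x)\,\psi_j(y/r),$$
extended by zero to $X$. These functions vanish on $S$ and satisfy $dg_j=dy_j$
at the points of $K$. Their supports stay in a fixed compact part of the chart,
where the distance to $S$ is $O(|y|)$. So they are supported in $U_r$, provided
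the support of $\psi$ was taken small enough, once and for all. The functions
$u_j=g_j\circ f$ vanish on $\partial\Sigma$, and we estimate the two sides of
the lemma for them.

\smallskip

{\it On the boundary.} Since $S$ is totally real, $Jv$ is not tangent to $S$
when $v\in TS$ is nonzero, that is $dy(Jv)\neq0$. By compactness
$|v|\leq A_1\sum_j|dy_j(Jv)|$ for all $v\in TS|_K$. For $v=df(i\nu)$ we have
$Jv=-df(\nu)$, whence
$$|df(i\nu)|\leq A_1\sum_j|\partial_\nu u_j|
\quad\text{on }\partial\Sigma\cap f^{-1}(K).\tag1$$

{\it In the interior.} Consider the 2-form $\omega_j=-d(dg_j\circ J)$. It is
supported in $U_r$. Its coefficients are combinations of the first and second
derivatives of $g_j$, which are $O(1/r)$, with bounded factors coming from $J$
and its first derivatives. So $|\omega_j(w,Jw)|\leq\frac{A_2}r|w|^2$ for all
$w\in TX$. As $f$ is $J$-holomorphic, $f^*\omega_j=-d(du_j\circ i)$, which is
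$\Delta u_j$ times the area form of $\Sigma$. Evaluating on $(e,ie)$ gives
$\Delta u_j=\omega_j(df(e),J\,df(e))$, whence
$$\int_\Sigma|\Delta u_j|\leq\frac{A_2}r\ \text{area}(C\cap U_r).\tag2$$

By (1), the lemma and (2),
$$\text{length}(\partial C\cap K)
\leq A_1\sum_j\int_{\partial\Sigma}|\partial_\nu u_j|
\leq\frac{nA_1A_2}r\ \text{area}(C\cap U_r).$$
Summing over the sets $K$ proves the theorem. \qed

\medskip

\noindent
{\bf Proof of the lemma.} Extend $\partial_\nu u$ to a smooth function $\varphi$
on $\Sigma$, and for $k>0$ set $h=\tanh(k\varphi-k^3u)$. Then $|h|\leq1$ and,
since $kab-k^3b^2\leq a^2/(4k)$ for all real $a$ and $b$,
$$\nabla h\cdot\nabla u
=(1-h^2)\left(k\,\nabla\varphi\cdot\nabla u-k^3|\nabla u|^2\right)
\leq\frac{|\nabla\varphi|^2}{4k}.$$
On $\partial\Sigma$ we have $h=\tanh(k\,\partial_\nu u)$. So Green's formula
gives
$$\align
\int_{\partial\Sigma}\tanh(k\,\partial_\nu u)\,\partial_\nu u
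&=\int_\Sigma\left(h\,\Delta u+\nabla h\cdot\nabla u\right)\\
&\leq\int_\Sigma|\Delta u|+\frac1{4k}\int_\Sigma|\nabla\varphi|^2.
\endalign$$
As $k\to\infty$ the integrand on the left increases to $|\partial_\nu u|$ and
the last term tends to $0$. \qed

\medskip

\noindent
{\bf Remark.} The bound on $\text{length}(\partial C\cap K)$ uses nothing about
$S$ outside the chart. Suppose then that $S$ is a finite union of compact
totally real $n$-dimensional submanifolds, and that $C$ is a polygon: $f$ is
continuous, and smooth except at finitely many boundary points sent to the
intersections. In a chart avoiding the intersections the $u_j$ vanish near these
points, so the proof is unchanged. The theorem therefore holds for the length of
$\partial C$ outside any fixed neighborhood of the intersections, however the
submanifolds meet. For Lagrangians with locally standard intersections this is
the main result of [3].

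\Refs

\widestnumber\key{9}

\ref\key 1 \by M. Abouzaid
\paper Homological mirror symmetry without corrections
\paperinfo arXiv:1703.07898, Appendix A
\endref

\ref\key 2 \by H. Brezis and A. C. Ponce
\paper Kato's inequality up to the boundary
\jour Commun. Contemp. Math. \vol 10 \yr 2008 \pages 1217--1241
\endref

\ref\key 3 \by J.-P. Chass\'e, J. Hicks and Y. J. N. Nho
\paper Reverse isoperimetric inequalities for Lagrangian intersection Floer theory
\paperinfo arXiv:2306.04761
\endref

\ref\key 4 \by J. Duval
\paper On a result by Y. Groman and J. P. Solomon
\paperinfo arXiv:1502.04929
\endref

\ref\key 5 \by Y. Groman and J. P. Solomon
\paper A reverse isoperimetric inequality for J-holomorphic curves
\jour Geom. Funct. Anal. \vol 24 \yr 2014 \pages 1448--1515
\endref

\ref\key 6 \by T. Kato
\paper Schr\"odinger operators with singular potentials
\jour Israel J. Math. \vol 13 \yr 1972 \pages 135--148
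\endref

\ref\key 7 \by H. Yuan
\paper Family Floer program and non-archimedean SYZ mirror construction
\paperinfo arXiv:2003.06106, Appendix B
\endref

\endRefs

\enddocument
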